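# Velocity observations alone synchronize the compressible Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional barotropic Navier–Stokes system with periodic or Navier boundary conditions. We prove that nudging with finitely many velocity averages recovers both the velocity and the unobserved density of any uniformly Lipschitz flow without vacuum. At fixed gain and resolution, the error tends to zero exponentially. Neither the flow nor the initial error has to be small, and the observer may be any finite energy weak solution with the correct mass. For no-slip flows we obtain arbitrary accuracy from velocity samples alone. We also sharpen Feireisl's synchronization theorem in its original setting: accuracy $\varepsilon$ needs gains of order $\log(1/\varepsilon)$ instead of $1/\varepsilon$, and a mesh of size almost $\sqrt\varepsilon$ instead of $\varepsilon$.

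## 1. Introduction and results

The observed flow $(r,U)$ solves
$$
\partial_t r+\operatorname{div}(rU)=0,\qquad 
\partial_t(rU)+\operatorname{div}(rU\otimes U)+\nabla p(r)=\operatorname{div}\mathbb S(\nabla U)+rg, \tag{1.1}
$$
where
$$
\mathbb S(\nabla U)=\mu\big(\nabla U+\nabla U^{t}-\tfrac23\operatorname{div}U\,\mathbb I\big)+\lambda\operatorname{div}U\,\mathbb I,\qquad \mu>0,\quad \nu:=\tfrac43\mu+\lambda>0 .
$$
Put $P(\rho)=\rho\int_1^\rho p(\xi)\xi^{-2}d\xi$, and write $f(\rho|r)=f(\rho)-f(r)-f'(r)(\rho-r)$. The error of an observer $(\rho,u)$ is measured by the relative energy
$$
E(t)=\int_\Omega\Big(\tfrac12\rho|u-U|^2+P(\rho|r)\Big)dx .
$$

### 1.1 Previous results

The analysis of nudging by finite-rank feedback $-\Lambda I(u-U)$ goes back to Azouani, Olson and Titi [AOT], who treated two-dimensional incompressible flow.

To my knowledge, the best result for large solutions of (1.1) is Feireisl's [F, Theorem 2.2]. Partition $(0,T)\times\Omega$ into cells of diameter at most $\delta$. On each cell, let $I_\delta v$ be the value of $v$ at one point of that cell. His observer, with no-slip conditions, is
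$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=-\mathbf 1_{(0,T)}\Lambda_\rho(\rho-I_\delta r),\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)&=\operatorname{div}\mathbb S(\nabla u)+\rho g-\mathbf 1_{(0,T)}\Lambda_u(1+\rho)(u-I_\delta U).
\end{aligned}\tag{1.2}
$$
He assumes $p\gtrsim\rho^\gamma$ for $\rho\ge1$ with $\gamma>6/5$, and $L^q$-regularity of $(r,U)$ with $q>\max\{12,6\gamma/(5\gamma-6)\}$. He remarks that smoother data allow $\gamma>1$. If $\Lambda_u\ge\Gamma\Lambda_\rho$ and $\Gamma\delta\Lambda_u\le1$, then every dissipative solution satisfies
$$
\operatorname*{ess\,sup}_{(T,T^+)}\mathcal E\le\Gamma\big(\Lambda_\rho^{-1}+e^{-\Lambda_\rho T}\big). \tag{1.3}
$$
Here $\mathcal E$ is $E$ plus the energy defect, and $\Gamma$ depends on the data.

This requires density measurements, and the bound is small only for large gains and fine meshes. The standard feedback of [AOT] is avoided in [F], partly because the density has no dissipation of its own.

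Other compressible results concern special regimes. The papers [FN, FGS] work near a low Mach number limit. Recovery from velocity alone was studied for the system linearized at a constant state in [AAR]. It was proved for the one-dimensional Euler system in [GGK], for small regular velocities measured everywhere; see [CG] for a discrete observer.

### 1.2 Synchronization from velocity alone

Let $\Omega$ be the torus $\mathbb T^3$ or a smooth bounded domain in $\mathbb R^3$. On the torus, omit all boundary terms. Let $0<T\le\infty$ and $\kappa\ge0$, and put
$$
V=\{v\in H^1(\Omega;\mathbb R^3):v\cdot n=0\text{ on }\partial\Omega\},\qquad 
a(v,\phi)=\int_\Omega\mathbb S(\nabla v):\nabla\phi+\kappa\int_{\partial\Omega}v\cdot\phi .
$$

**(H1) Observed flow.** The pair $(r,U)$ solves (1.1) weakly with $U\cdot n=0$ and $[\mathbb S(\nabla U)n]_{\tan}+\kappa U=\tau$, where $\tau\in L^\infty_tL^2(\partial\Omega)$. Moreover $r>0$ and
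$$
\|1/r\|_\infty+\|(r,U)\|_{W^{1,\infty}((0,T)\times\Omega)}+\|g\|_\infty\le B .
$$

**(H2) Pressure.** We have $p\in C^1[0,\infty)\cap C^2(0,\infty)$ and $p(0)=0$. On $(0,\infty)$, $p'>0$ and $\rho|p''|\le Cp'$. For $\rho\ge1$, $p'(\rho)\simeq\rho^{\gamma-1}$ with some $\gamma>15/4$.

*The growth condition does not restrict the observed fluid.* Equation (1.1) involves $p$ only on $[1/B,B]$. Any $C^2$ law with $p'>0$ on this interval has an extension satisfying (H2), and the observer uses that extension. For example, for a gas with pressure $\rho^{\alpha}$, $1\le\alpha\le4$, take $p=\rho^{\alpha}+(\rho-B)_+^4$.

**(H3) Observations.** The operator $I:V\to L^2$ is linear and $\|v-Iv\|_2\le h\|v\|_{H^1}$.

Examples are low Fourier modes, averages over a regular mesh of size $O(h)$, and the identity, for which $h=0$.

Given data $U^{\rm obs}$ and a tangential wall stress $\tilde\tau$, our observer is
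$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\nabla u)+\rho g-\Lambda(Iu-U^{\rm obs}),\\
u\cdot n=0,\qquad[\mathbb S(\nabla u)n]_{\tan}+\kappa u=\tilde\tau\quad\text{on }\partial\Omega .
\end{gathered}\tag{1.4}
$$
The data error is
$$
\omega=\operatorname*{ess\,sup}_t\Big(\Lambda\|U^{\rm obs}-IU\|_{2}+\Lambda^{1/4}\|\tilde\tau-\tau\|_{L^2(\partial\Omega)}\Big).
$$

A *weak solution* of (1.4) means a renormalized finite energy solution in the sense of [L, FNP]. Thus, on bounded time intervals:

- $0\le\rho\in C_tL^1\cap L^\infty_tL^\gamma\cap L^{\gamma+1}_{t,x}$, $u\in L^2_tV$ and $\rho|u|^2\in L^\infty_tL^1$. The momentum is weakly continuous in $L^{2\gamma/(\gamma+1)}$.
- The renormalized continuity equation holds with test functions smooth up to the boundary. The momentum equation holds with tangential test functions.
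- In distributions, and starting from the energy of the initial data,
$$
\frac d{dt}\int\big(\tfrac12\rho|u|^2+P(\rho)\big)+a(u,u)\le\int\big(\rho g-\Lambda(Iu-U^{\rm obs})\big)\cdot u+\int_{\partial\Omega}\tilde\tau\cdot u .
$$

The feedback does not affect the usual construction of such solutions. It is affine and continuous from $L^2_tV$ to $L^2_{t,x}$, and together with $a$ it is coercive, by (2.3) below. We use only the listed properties.

**Theorem A.** *Assume (H1)–(H3). For every $\bar E>0$ there are positive constants $\Lambda_0,c_0,C_0$, depending only on $\bar E,B,p,\Omega,\mu,\lambda,\kappa$, with the following property. Suppose*
$$
\Lambda\ge\Lambda_0,\qquad\Lambda h^2\le c_0,\qquad\omega\le\tfrac12 .
$$
*Then every weak solution of (1.4) with $\int\rho(0)=\int r(0)$ and $E(0)\le\bar E$ satisfies*
$$
E(t)\le C_0\big(e^{-c_0t/\Lambda}E(0)+\omega^2\big)\qquad\text{for a.e. }t\in(0,T). \tag{1.5}
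$$

The theorem has the following consequences.

1. **Exact synchronization.** Take $U^{\rm obs}=IU$, $\tilde\tau=\tau$ and $T=\infty$. Then $E\to0$ exponentially, with one fixed gain and one fixed finite set of velocity observables.

2. **Determining functionals.** Let $h$ be small and $T=\infty$. Suppose two flows satisfying (H1) have the same mass, $g$ and $\tau$, and that $\|I(U_1-U_2)\|_2\to0$. Then their relative energy tends to zero. Indeed, the second flow solves (1.4) with $U^{\rm obs}=IU_2$, and (1.5) can be applied from arbitrarily late times.

3. **Point samples.** Take $I=\mathrm{id}$, $U^{\rm obs}=I_\delta U$ and $\tilde\tau=\tau$. Then $\omega\le C\Lambda\delta$. The velocity half of the data in [F] thus gives a residual error $O(\delta^2)$ at fixed gain.

4. **No-slip flows.** Suppose that $U|_{\partial\Omega}=0$ and that $\nabla U$ is uniformly Lipschitz in $x$. The boundary condition in (H1) then holds with $\kappa=0$ and $\tau=\mu[\partial_nU]_{\tan}$. In item 3, use instead
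$$
\tilde\tau(t,x)=-\mu\delta^{-1/2}\big[I_\delta U(t,x-\sqrt\delta\,n)\big]_{\tan},
$$
choosing any adjacent cell on interfaces. Taylor's formula gives $|\tilde\tau-\tau|\le C\sqrt\delta$. So velocity samples alone give a residual error $O(\delta)$ at fixed gain.

The mass condition, also used in [F], is necessary: for $g=0$, all constant densities at rest give the same data.

The order $1/\Lambda$ of the rate in (1.5) is optimal. On $\mathbb T^3$ take $(r,U,g)=(1,0,0)$ and exact data. Then $E'+c\Lambda\|u\|_2^2\le0$. For smooth $\varphi$, the continuity equation gives $|\int(\rho(t)-\rho(0))\varphi|\le C(t/\Lambda)^{1/2}$. Hence a given initial density error persists for a time of order $\Lambda$.

Theorem A needs a long observation window, and I do not prove exact synchronization with no-slip conditions. The next result covers no-slip conditions and arbitrarily short windows.

### 1.3 A sharper theorem for Feireisl's observer

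Here $\Omega$ is a bounded $C^4$ domain, and we replace (H2) by the hypotheses of [F]. Thus $p\in C[0,\infty)\cap C^1(0,\infty)$, $p(0)=0$ and $p'>0$. Both $p$ and $P-a_0p$ are convex, for some $a_0>0$. Finally $p(\rho)\ge c\rho^\gamma$ for $\rho\ge1$. Dissipative solutions are recalled in Section 6.

**Theorem B.** *Let $\gamma>1$, $q>4$ and $q\ge3/(\gamma-1)$. Let $(r,U)$ be a no-slip solution of (1.1) on $(0,T^+)$, with $g$ bounded and*
$$
\|1/r\|_\infty+\|r\|_{L^\infty W^{1,q}}+\|\partial_tr\|_{L^\infty L^q}+\|U\|_{L^qW^{2,q}}+\|\partial_tU\|_{L^qL^q}\le B. \tag{1.6}
$$
*There is $\Gamma=\Gamma(B,T^+,q,p,a_0,\Omega,\mu,\lambda)$ with the following property. If $0<T<T^+$, $\theta:=\Lambda_u/\Lambda_\rho\ge\Gamma$ and $\Gamma\theta\delta^{2-8/q}\le1$, then every dissipative solution of (1.2) satisfies*
$$
\operatorname*{ess\,sup}_{(T,T^+)}\mathcal E\le\Gamma\big(e^{-\Lambda_\rho T/2}E(0)+\theta\Lambda_\rho^{2/q}\delta^2\big). \tag{1.7}
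$$

The bound (1.6) is what [F, Proposition 3.1] derives from the hypotheses of that paper. Every pair $(\gamma,q)$ allowed there is allowed here. In the parameter regime of (1.3), with $\Lambda_\rho\ge1$, our conditions hold and $\theta\Lambda_\rho^{2/q}\delta^2\le\Lambda_\rho^{-2+2/q}$. So for fixed $T$, Theorem B contains and strictly improves (1.3).

For accuracy $\varepsilon$, it suffices to take gains of order $\log(1/\varepsilon)$ and $\delta\simeq\varepsilon^{1/2}(\log(1/\varepsilon))^{-1/q}$. Estimate (1.3) requires gains $\gtrsim1/\varepsilon$ and $\delta\lesssim\varepsilon$.

### 1.4 Method

For large $\Lambda$, the velocity error approximately obeys Brinkman's law. The ratio $\rho/r$ then undergoes transport, a weak nonlocal diffusion, and a drift of the same strength as the diffusion. An $L^2$ estimate does not absorb the drift, but it reduces the problem to the $L^1$ norm of $\rho-r$. A logarithmic estimate and conservation of mass then force that norm to contract.

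The ingredients I borrow are the relative energy inequality [FJN], the effective viscous flux test function [L, FNP], and Moser's logarithmic estimate [M]. In the test function, $\Delta^{-1}$ is replaced by a resolvent adapted to $\Lambda$. Correcting an energy by a momentum–density cross term is familiar from [GGK] and from work on decay to equilibrium [FZZ, PS, KPX].

## 2. Preliminaries for Theorem A

In Sections 2–5, the constants $c,C$ and those implicit in $\simeq$ depend only on $B,p,\Omega,\mu,\lambda,\kappa$. We will work under a bound $E\le E_*$, which is verified in Section 5. Constants $C_*$ may also depend on $E_*$.

The symbol $o(1)$ denotes a quantity tending uniformly to zero as $\Lambda\to\infty$ and $\Lambda h^2\to0$, with $E_*$ fixed. We always take $\Lambda$ large and $\Lambda h^2$ small.

### 2.1 The bilinear form

Put $\|v\|_\Lambda^2=\|\nabla v\|_2^2+\Lambda\|v\|_2^2$. The Hölder, Gagliardo–Nirenberg and trace inequalities give
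$$
\|fv\|_2\le C\Lambda^{-\frac12+\frac3{2l}}\|f\|_l\|v\|_\Lambda\quad(l\ge3),\qquad
\|v\|_{L^2(\partial\Omega)}\le C\Lambda^{-1/4}\|v\|_\Lambda . \tag{2.1}
$$
Let $\mathcal A(v,\phi)=a(v,\phi)+\Lambda\int Iv\cdot\phi$. For $v,\phi\in V$, integration by parts gives
$$
\int\partial_iv_j\,\partial_j\phi_i=\int\operatorname{div}v\operatorname{div}\phi-\int_{\partial\Omega}(\phi\cdot\nabla n)\cdot v .
$$
By (2.1) and (H3), it follows that
$$
\mathcal A(v,\phi)=\int\big(\mu\operatorname{curl}v\cdot\operatorname{curl}\phi+\nu\operatorname{div}v\operatorname{div}\phi+\Lambda v\cdot\phi\big)+o(1)\|v\|_\Lambda\|\phi\|_\Lambda . \tag{2.2}
$$
The same identity gives $\|\nabla v\|_2^2=\|\operatorname{curl}v\|_2^2+\|\operatorname{div}v\|_2^2+o(1)\|v\|_\Lambda^2$. Hence
$$
\mathcal A(v,v)\ge c\|v\|_\Lambda^2 . \tag{2.3}
$$

### 2.2 A Dirichlet form

Let $R=(\Lambda-\nu\Delta)^{-1}$, with Neumann or periodic conditions, and let $K=\Lambda R$. The kernel $K(x,y)$ is symmetric and nonnegative, $K1=1$, and $\nu\Delta R=K-1$. Write $[f]=f(x)-f(y)$ and define
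$$
D(f,\tilde f)=-\int f\,\Delta R\tilde f=\frac1{2\nu}\iint K(x,y)[f][\tilde f]\,dx\,dy,\qquad D(f)=D(f,f).
$$
On the torus, $|x-y|$ is the periodic distance.

**Lemma 1.** *Let $f\in L^2$ have mean $\bar f$.*

(a) *We have $\|\nabla Rf\|_\Lambda^2\le CD(f)\le C\|f\|_2^2$, and $\|\nabla Rf\|_{W^{1,l}}\le C_l\|f\|_l$ for $2\le l<\infty$.*

(b) *For $v\in V$,*
$$
-\int f\operatorname{div}v=\int\big(\Lambda\nabla Rf\cdot v+\nu\Delta Rf\operatorname{div}v\big),\qquad
\Big|\int f\operatorname{div}v\Big|\le CD(f)^{1/2}\|v\|_\Lambda .
$$

(c) *We have $\|f-\bar f\|_2^2\le C\Lambda D(f)$. For $0<\vartheta\le1$,*
$$
\|f\|_2^2\le C\vartheta^{-3/2}\|f\|_1^2+C(1+\vartheta\Lambda)D(f).
$$

(d) *For a suitable $c>0$, the kernel $j(x,y)=\Lambda^{1/2}|x-y|^{-2}e^{-c\sqrt\Lambda|x-y|}$ satisfies*
$$
|x-y|K+\Lambda^{-1}|\nabla_xK|\le C\Lambda^{-1/2}j,\qquad\iint j\,[f]^2\le CD(f).
$$
*Also $\int j\,dy\le C$ and $\int K|x-y|^2dy\le C/\Lambda$.*

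*Proof.* Since $f=\Lambda Rf-\nu\Delta Rf$, integration by parts gives the identity in (b), and also
$$
D(f)=\Lambda\|\nabla Rf\|_2^2+\nu\|\Delta Rf\|_2^2 .
$$
This proves (b). Part (a) follows from the Neumann estimate $\|\nabla\zeta\|_{W^{1,l}}\le C_l\|\Delta\zeta\|_l$, because $K$ is a contraction on $L^l$.

Write $f=f_1+f_2$ with $f_1=Kf$. The formula for $D(f)$ gives
$$
\|\nabla f_1\|_2^2\le\Lambda D(f),\qquad\|f_2\|_2^2\le\nu D(f).
$$
Also $\|f_1\|_1\le\|f\|_1$. The Poincaré and Nash inequalities for $f_1$ now give (c).

The Neumann heat kernel $k_t$ of a smooth bounded domain satisfies the classical bounds [EI]
$$
|\nabla_x^ik_t(x,y)|\le Ct^{-(3+i)/2}e^{Ct}e^{-c|x-y|^2/t},\qquad i=0,1 ,
$$
and so does the periodic one. Inserting them in $K=\Lambda\int_0^\infty e^{-\Lambda t}k_{\nu t}\,dt$ gives
$$
|\nabla_x^iK|\le C\Lambda|x-y|^{-1-i}e^{-c\sqrt\Lambda|x-y|}.
$$
After decreasing $c$, this yields the pointwise and moment bounds in (d).

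Finally, $\iint j[f_2]^2\le C\|f_2\|_2^2$. Extend $f_1-\bar f$ to $H^1(\mathbb R^3)$, or periodically on the torus. Translation by $\xi$ changes it by at most $C|\xi|\|\nabla f_1\|_2$ in $L^2$. Hence $\iint j[f_1]^2\le C\Lambda^{-1}\|\nabla f_1\|_2^2$, which completes (d). ∎

### 2.3 Equations for the error

Set
$$
w=u-U,\quad\sigma=\rho-r,\quad s=\rho/r,\quad z=p(s)-p(1),\quad\pi=p(rs)-p(r).
$$
Put also $e(z)=\min\{z^2,|z|\}$ and $b=g-\partial_tU-U\cdot\nabla U$. Then $|b|\le C$, $\int\sigma=0$, and $\sigma$ has the sign of $z$.

For $s\le2$ we have $|z|\simeq|s-1|$, and for $s\ge2$ we have $z\simeq s^\gamma$. Treating these two ranges separately gives
$$
\begin{gathered}
P(\rho|r)\simeq P(s|1)\simeq e(z),\qquad\sigma^2+|p(\rho|r)|\le Ce(z),\\
|\sigma|+|\pi|\le C|z|,\qquad sp'(s)\le C(1+|z|).
\end{gathered}\tag{2.4}
$$
As a function of $(r,s)$, $\pi$ satisfies
$$
\partial_s\pi\simeq p'(s),\qquad|\partial_r\pi|\le C|z| . \tag{2.5}
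$$
Indeed, $\rho|p''|\le Cp'$ implies $p'(rs)\simeq p'(s)$ and $|\partial_s\partial_r\pi|\le Cp'(s)$, while $\pi(r,1)=0$.

The data error defines the functional
$$
\ell(\phi)=\Lambda\int(U^{\rm obs}-IU)\cdot\phi+\int_{\partial\Omega}(\tilde\tau-\tau)\cdot\phi,\qquad|\ell(\phi)|\le C\Lambda^{-1/2}\omega\|\phi\|_\Lambda . \tag{2.6}
$$
Subtract the two momentum equations and use the continuity equations. For tangential $\phi$ this gives
$$
\begin{aligned}
\frac d{dt}\int\rho w\cdot\phi+\mathcal A(w,\phi)={}&\int(\pi\operatorname{div}\phi+\sigma b\cdot\phi)+\ell(\phi)\\
&+\int\rho w\cdot(\partial_t\phi+u\cdot\nabla\phi)-\int\rho(w\cdot\nabla U)\cdot\phi .
\end{aligned}\tag{2.7}
$$

As in [FJN], test the momentum equation with $U$ and the continuity equation with $\frac12|U|^2-P'(r)$. Together with the energy inequality and (1.1), this gives
$$
E'+\mathcal A(w,w)\le-\int\rho\,w\otimes w:\nabla U-\int p(\rho|r)\operatorname{div}U+\int\sigma\big(b-\nabla P'(r)\big)\cdot w+\ell(w). \tag{2.8}
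$$
In particular,
$$
E'\le C_1(E+1), \tag{2.9}
$$
with $C_1$ independent of $E_*$.

For $t>0$ we use the right-continuous representative of the locally BV function $E$. At $t=0$ we use the value given by the initial data. The differential inequalities below can then be integrated between any two times.

Finally, let $F(r,s)$ be $C^1$ for $s>0$. Suppose that $F$, $F_r$ and $sF_s$ are continuous up to $s=0$ and are $O(1+s)$. Then, up to the boundary,
$$
\partial_tF+\operatorname{div}(Fu)=(F-rF_r)\operatorname{div}U+(F-sF_s)\operatorname{div}w+(rF_r-sF_s)\,w\cdot\nabla\log r . \tag{2.10}
$$
For a product $F_1(r)F_2(\rho)$, this is the renormalized equation for $F_2(\rho)$ multiplied by the Lipschitz function $F_1(r)$. For general $F$, cut off at large $s$, replace $s$ by $s+\epsilon$, and approximate in $C^1$ by sums of products. Dominated convergence applies because $\rho,u,\nabla u\in L^2_{t,x}$ on bounded time intervals.

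### 2.4 Truncations

Since $\gamma>15/4$, we can fix $\beta>3/5$ and $k\ge\gamma+1$ such that
$$
\beta+\frac3{2\gamma}+\frac3{2k}<1 . \tag{2.11}
$$
Put $L=\Lambda^\beta$. Define $G$ and $H$ on $[-p(1),\infty)$ by $G(0)=H(0)=0$, $H'=\sqrt{G'}$, and
$$
G'(z)=1\quad(z\le L),\qquad G'(z)=(L/z)^{1-1/k}\quad(z>L).
$$
For $z\le L$ we have $G=H=z$. For $z>L$, integration gives $G\le kL(z/L)^{1/k}$, and concavity gives $H\ge zH'$. Consequently
$$
|z|H'\le|H|,\qquad e(z)\le H^2,\qquad G^2\le CLe(z),\qquad H^2\ge\tfrac12Lz\ \text{ for }z\ge L/2. \tag{2.12}
$$
We also have
$$
[z][G]\le C[H]^2 . \tag{2.13}
$$
To see this, let $z_1<z_2$. Since $G'$ is nonincreasing, its mean over $[z_1,z_2]$ is at most its mean over $[-p(1),z_2]$. The latter is at most $(k+1)G'(z_2)$ when $L\ge p(1)$. The mean of $H'$ over $[z_1,z_2]$ is at least $\sqrt{G'(z_2)}$. This proves (2.13).

From now on $G$ and $H$ also denote $G(z)$ and $H(z)$. Since $H^2\le zG$ and $\rho\in L^{\gamma+1}_{t,x}$, the quantity
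$$
\mathcal D=\|w\|_\Lambda^2+D(H)
$$
is locally integrable in time. While $E\le E_*$, we have $\|\rho\|_\gamma\le C_*$, so (2.1) gives
$$
\|\rho w\|_2\le C_*\Lambda^{-\frac12+\frac3{2\gamma}}\|w\|_\Lambda,\qquad\int\rho|w|^2\le o(1)\|w\|_\Lambda^2 . \tag{2.14}
$$

## 3. Corrected entropies

We use two choices of functions $(\Theta,W,Z)$ of $z$:

- **(i)** $\Theta=G$, $W=H$, $Z=|H|$.
- **(ii)** $\Theta=\dfrac{mz}{m+|z|}$, $W=m\operatorname{sgn}(z)\log\Big(1+\dfrac{|z|}m\Big)$, $Z=m$, where $0<m\le\frac12$.

In both cases,
$$
0\le\Theta'=(W')^2\le G'\le1,\qquad|z|W'\le Z .
$$
In particular $|\Theta|\le|G|$ and $D(\Theta)\le D(W)\le D(H)$. Define
$$
\eta_\Theta(s)=s\int_1^s\Theta\big(p(\xi)-p(1)\big)\frac{d\xi}{\xi^2},\qquad\psi=\nabla R\Theta,\qquad\phi=r\psi,
$$
and
$$
\mathcal H_\Theta=\int r\eta_\Theta(s)+\int\rho w\cdot\phi .
$$

**Proposition 2.** *While $E\le E_*$, we have, uniformly in $m$,*
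$$
\Big|\int\rho w\cdot\phi\Big|\le o(1)E, \tag{3.1}
$$
$$
\mathcal H_\Theta'+cD(W)\le\frac C\Lambda\big(\|Z\|_2^2+\omega^2\big)+o(1)\mathcal D . \tag{3.2}
$$

*Proof.* **Step 1: the cross term.** Lemma 1(a) and (2.12) give
$$
\|\phi\|_\Lambda^2\le CD(\Theta)\le C\|G\|_2^2\le CLE .
$$
By (2.1) with $l=2\gamma$,
$$
\Big|\int\rho w\cdot\phi\Big|\le\|\sqrt\rho\,w\|_2\|\sqrt\rho\,\phi\|_2\le C_*\Lambda^{\frac12(\beta-1+\frac3{2\gamma})}E .
$$
Together with (2.11), this proves (3.1).

**Step 2: inertia.** Put $M=|\Theta|+s|\partial_s\Theta|$. By (2.4), $M\le CL(1+|z|)^{1/k}$. Hence
$$
\|M\|_k+\|\phi\|_{W^{1,k}}\le C_*L .
$$
Formula (2.10) gives, for $\zeta\in H^1$,
$$
\langle\partial_t\Theta,\zeta\rangle=\int\Theta\operatorname{div}(\zeta U)+\int\Theta\operatorname{div}(\zeta w)-\int\zeta\,s\,\partial_s\Theta\,\frac{\operatorname{div}(rw)}r .
$$
Since $\zeta U\in V$, Lemma 1(b) bounds the first term by $CD(\Theta)^{1/2}\|\zeta\|_\Lambda$. By (2.1), the other two are bounded by
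$$
C\big(\|Mw\|_2\|\nabla\zeta\|_2+\|M\zeta\|_2\|w\|_{H^1}\big)\le C_*L\Lambda^{-\frac12+\frac3{2k}}\|w\|_\Lambda\|\zeta\|_\Lambda .
$$
By Lax–Milgram, $R$ maps the dual of $(H^1,\|\cdot\|_\Lambda)$ into $(H^1,\|\cdot\|_\Lambda)$ with norm at most $C$. These estimates therefore control $\partial_t\psi=\nabla R\,\partial_t\Theta$ in $L^2$. Using (2.1) also for $w\cdot\nabla\phi$, we obtain
$$
\|\partial_t\phi\|_2+\|u\cdot\nabla\phi\|_2+\|\phi\|_2\le CD(\Theta)^{1/2}+C_*L\Lambda^{-\frac12+\frac3{2k}}\|w\|_\Lambda . \tag{3.3}
$$

Thus $\phi$ is tangential, $\phi\in L^\infty_tW^{1,k}$ and $\partial_t\phi\in L^2_{t,x}$. In particular $\phi$ is continuous. Since $\pi\in L^{1+1/\gamma}_{t,x}$, $k\ge\gamma+1$ and $\rho w\in L^2_{t,x}$, it is admissible in (2.7) by density. By (2.14), (3.3) and (2.11), the second line of (2.7) is at most $o(1)\mathcal D$.

**Step 3: cancellation of viscosity and feedback.** We have $s\eta_\Theta'-\eta_\Theta=\Theta$. Also $\eta_\Theta$ grows at most linearly, because $k>\gamma$. Apply (2.10) to $F=r\eta_\Theta(s)$. The coefficient of $\operatorname{div}U$ vanishes, and Lemma 1(b) gives
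$$
\frac d{dt}\int r\eta_\Theta=-\int\Theta\operatorname{div}(rw)=\int\big(\Lambda\,r\psi\cdot w+\nu\operatorname{div}\psi\operatorname{div}(rw)\big).
$$
Compare this with the integral in (2.2) for $(w,r\psi)$. Since $\operatorname{curl}\psi=0$, the two differ only by terms containing $\nabla r$. These are bounded by
$$
C\big(\|\nabla w\|_2\|\psi\|_2+\|w\|_2\|\nabla\psi\|_2\big)\le C\Lambda^{-1/2}\|w\|_\Lambda\|\psi\|_\Lambda .
$$
Hence $\frac d{dt}\int r\eta_\Theta=\mathcal A(w,\phi)+o(1)\mathcal D$. Adding (2.7) cancels $\mathcal A(w,\phi)$ and leaves
$$
\mathcal H_\Theta'\le-D(r\pi,\Theta)+\int X\cdot\psi+\ell(\phi)+o(1)\mathcal D, \tag{3.4}
$$
where $X=\pi\nabla r+r\sigma b$ satisfies $|X|\le C|z|$.

**Step 4: pressure and drift.** In $[r\pi]$, first change $r(x)$ to $r(y)$ and then $s(x)$ to $s(y)$. By (2.5),
$$
[r\pi][\Theta]\ge c[z][\Theta]-C|x-y|\,|z(x)|\,|[\Theta]| .
$$
The Cauchy–Schwarz inequality gives $[z][\Theta]\ge[W]^2$. Since $K1=1$,
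$$
\psi(x)=-\Lambda^{-1}\int\nabla_xK(x,y)[\Theta]\,dy .
$$
Lemma 1(d) therefore yields
$$
-D(r\pi,\Theta)+\int X\cdot\psi\le-cD(W)+C\Lambda^{-1/2}\iint j\,|z(x)|\,|[\Theta]| . \tag{3.5}
$$

For $\xi$ between $z(x)$ and $z(y)$, we have $|z(x)|\le|[z]|+|\xi|$ and $|\xi|W'(\xi)\le Z(x)+Z(y)$. Integrate the first inequality against $\Theta'(\xi)\,d\xi$ and use (2.13):
$$
|z(x)|\,|[\Theta]|\le C[H]^2+\big(Z(x)+Z(y)\big)|[W]| .
$$
By Lemma 1(d), the last term of (3.5) is at most
$$
C\Lambda^{-1/2}D(H)+C\Lambda^{-1/2}\|Z\|_2D(W)^{1/2}.
$$
Finally, $|\ell(\phi)|\le C\Lambda^{-1/2}\omega D(W)^{1/2}$. Inserting these bounds in (3.4) and using Young's inequality proves (3.2). ∎

## 4. Reduction to the $L^1$ density error

**Proposition 3.** *While $E\le E_*$, there is a functional $Y\simeq E$ such that*
$$
Y'+c\mathcal D+\frac c\Lambda Y\le\frac C\Lambda\big(\|\sigma\|_1^2+\omega^2\big). \tag{4.1}
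$$
*The constants $c,C$ and those in $Y\simeq E$ do not depend on $E_*$.*

*Proof.* **Step 1: removing the potential energy at moderate densities.** Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Below, $\chi$ and $\chi'$ are evaluated at $z/L$.

The function $F=P(rs|r)$ satisfies
$$
rF_r-F=p(\rho|r),\qquad sF_s-F=\pi . \tag{4.2}
$$
Apply (2.10) to $\chi F$, and put $\Pi=\chi\pi+L^{-1}\chi'sp'(s)F$. We get
$$
\frac d{dt}\int\chi F=-\int\chi\,p(\rho|r)\operatorname{div}U-\int\Pi\operatorname{div}w+\int\big(\chi\,p(\rho|r)-\Pi\big)w\cdot\nabla\log r . \tag{4.3}
$$

On the support of $\chi'$ we have $F\simeq\pi\simeq sp'(s)\simeq L$. Hence (H2), (2.5) and (4.2) imply
$$
|\Pi|+|\partial_r\Pi|\le C|z|\mathbf 1_{z\le L},\qquad|\partial_s\Pi|\le Cp'(s)\mathbf 1_{z\le L}.
$$
It follows that $|[\Pi]|\le C|[H]|+C|x-y||H(x)|$, and so
$$
D(\Pi)\le CD(H)+C\Lambda^{-1}\|H\|_2^2 .
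$$

Subtract (4.3) from (2.8). Bound $\int\Pi\operatorname{div}w$ by Lemma 1(b). The integrals linear in $w$ without derivatives, other than $\ell(w)$, are at most $C\|H\|_2\|w\|_2$. Using (2.3), (2.6), (2.14) and Young's inequality, we obtain
$$
\frac d{dt}\Big(E-\int\chi F\Big)+c\|w\|_\Lambda^2\le CD(H)+\frac C\Lambda\big(\|H\|_2^2+\omega^2\big)+C\int_{z>L/2}z . \tag{4.4}
$$

**Step 2: large densities.** The function $f=(H-L/4)_+$ vanishes outside $\{z>L/4\}$, which has measure at most $C_*/L$. Thus
$$
\|f\|_1^2\le C_*L^{-1}\|f\|_2^2,\qquad D(f)\le D(H).
$$
Use Lemma 1(c) with $\vartheta=C_*'L^{-2/3}$, where $C_*'$ is large enough to absorb the $L^1$ term. This gives
$$
\|f\|_2^2\le C_*(1+\Lambda L^{-2/3})D(H).
$$
On $\{z>L/2\}$ we have $f^2\ge H^2/4\ge Lz/8$. Since $\beta>3/5$,
$$
\int_{z>L/2}z\le C_*\big(L^{-1}+\Lambda L^{-5/3}\big)D(H)=o(1)D(H). \tag{4.5}
$$

**Step 3: the functional.** Put
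$$
Y=E-\int\chi F+A\,\mathcal H_G .
$$
Choose $A\ge1$, independent of $E_*$, so large that (3.2) in case (i) absorbs the term $CD(H)$ in (4.4). With (4.5), this gives
$$
Y'+c\mathcal D\le\frac C\Lambda\big(\|H\|_2^2+\omega^2\big). \tag{4.6}
$$
We have $0\le\eta_G(s)\le P(s|1)$, with equality on the right when $z\le L$. Thus $(1-\chi)F+Ar\eta_G\simeq e(z)$, and (3.1) gives $Y\simeq E$.

By (2.12) and (2.14), $Y\le C(\|w\|_\Lambda^2+\|H\|_2^2)$. So we may add $cY/\Lambda$ to the left side of (4.6), after changing the constants.

**Step 4: interpolation.** Let $S\ge2$. On $\{s\le S\}$ we have $|H|\le|z|\le C_S|\sigma|$. By conservation of mass, $|\{s>S\}|\le C/S$. Hence
$$
\|H\|_1\le C_S\|\sigma\|_1+CS^{-1/2}\|H\|_2 .
$$
Insert this in Lemma 1(c) and choose $S$ large in terms of $\vartheta$:
$$
\Lambda^{-1}\|H\|_2^2\le C_\vartheta\Lambda^{-1}\|\sigma\|_1^2+C(\Lambda^{-1}+\vartheta)D(H).
$$
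For a small fixed $\vartheta$, the last term is absorbed in (4.6). This proves (4.1). ∎

## 5. Proof of Theorem A

### 5.1 The a priori bound

Conservation of mass gives $\|\sigma\|_1\le C$. On any initial interval where $E\le E_*$, Proposition 3 therefore gives
$$
E\le C_2(\bar E+1), \tag{5.1}
$$
with $C_2\ge1$ independent of $E_*$. Fix
$$
E_*=e^{C_1}\big(C_2(\bar E+1)+1\big).
$$
If (5.1) holds up to time $t$, then (2.9) gives $E\le E_*$ up to time $t+1$. So (5.1) holds up to time $t+1$. By induction, $E\le E_*$ at all times, and Propositions 2 and 3 apply throughout.

### 5.2 Contraction on one window

**Lemma 4.** *There are constants $N_0$ and $C_3$ such that the following holds for each $N\ge N_0$, provided $\Lambda^{-1}$ and $\Lambda h^2$ are small enough in terms of $N$ and $E_*$. Suppose $\varepsilon>0$ and*
$$
E(t_0)\le\varepsilon^2,\qquad\omega\le\varepsilon/N\le\tfrac12 ,
$$
*and let $J=[t_0,t_0+N\Lambda]$. Then $E\le C_3\varepsilon^2$ on $J\cap[0,T)$. If $J\subset[0,T)$, then $E(t_1)\le\varepsilon^2/4$ for some $t_1$ in the second half of $J$.*

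*Proof.* Constants $C$ here are independent of $N$. Since $\|\sigma\|_1^2\le CY$, Gronwall's lemma applied to (4.1) gives, for $t\in J\cap[0,T)$,
$$
E(t)+\int_{t_0}^t\mathcal D\le C_N\varepsilon^2 . \tag{5.2}
$$

Use choice (ii) with $m=\varepsilon/N$, and write $\eta=\eta_\Theta$. We claim that
$$
cm\big(|s-1|-m\big)\le\eta(s)\le m|s-1| . \tag{5.3}
$$
The upper bound follows from $|\Theta|\le m$. For the lower bound, note that $\eta(1)=\eta'(1)=0$. The second derivative $\eta''=\Theta'(z)p'(s)/s$ is nonnegative, and it is at least $c$ for $|s-1|\le m$.

Integrate (3.2), and use (3.1), (5.2) and (5.3):
$$
\int r\eta(s(t))+c\int_{t_0}^tD(W)\le m\|\sigma(t_0)\|_1+CNm^2+o(1)C_N\varepsilon^2 .
$$
We have $\|\sigma(t_0)\|_1\le C\varepsilon$ and $Nm^2=m\varepsilon$. Once $o(1)C_NN\le1$, the right side is at most $Cm\varepsilon$. Since $\eta\ge0$, this and (5.3) give
$$
\|\sigma(t)\|_1\le C\varepsilon,\qquad\int_{t_0}^tD(W)\le CNm^2 . \tag{5.4}
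$$
Inserting the first bound in (4.1) gives $E(t)\le C_3\varepsilon^2$, with $C_3$ independent of $N$. This is the first assertion. It also gives $\|\sigma(t)\|_2\le C\varepsilon$.

Now suppose $J\subset[0,T)$. Fix a time in $J$, and suppose first that the spatial mean of $W$ is nonpositive. On the set $\Sigma=\{z>\varepsilon/\sqrt N\}$ we have $W\ge\frac m2\log N$. The Poincaré inequality in Lemma 1(c) gives
$$
|\Sigma|\le\frac{C\Lambda D(W)}{m^2\log^2N}.
$$
Since $\int\sigma=0$ and $\sigma_+\le Cz_+$,
$$
\|\sigma\|_1=2\int\sigma_+\le\frac{C\varepsilon}{\sqrt N}+2\|\sigma\|_2|\Sigma|^{1/2}.
$$
If the mean of $W$ is positive, use $\{z<-\varepsilon/\sqrt N\}$ and $\sigma_-$ instead. In either case,
$$
\|\sigma\|_1^2\le C\varepsilon^2\Big(\frac1N+\frac{\Lambda D(W)}{m^2\log^2N}\Big).
$$

By (5.4), the time average of $\Lambda D(W)$ over $J$ is at most $Cm^2$. So the average of $\|\sigma\|_1^2$ is at most $C\varepsilon^2/\log^2N$. Integrating (4.1) over $J$ now gives
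$$
\frac1{|J|}\int_JE\le C\Big(\frac{\varepsilon^2}N+\frac{\varepsilon^2}{\log^2N}+\omega^2\Big)\le\frac{\varepsilon^2}{8}
$$
for $N\ge N_0$. The second assertion follows. ∎

### 5.3 Iteration

Fix $N=\max\{N_0,2\sqrt{\bar E}\}$. Then choose $\Lambda_0$ and $c_0$ to meet the finitely many smallness conditions above. Take $0<\varepsilon\le\sqrt{\bar E}$ with $E(0)\le\varepsilon^2$, and put
$$
\varepsilon_i=\max\{2^{-i}\varepsilon,N\omega\}.
$$
Then $\omega\le\varepsilon_i/N\le\frac12$ and $\varepsilon_i/2\le\varepsilon_{i+1}$.

Lemma 4 gives times $0=t_0<t_1<\cdots$ with
$$
\tfrac12N\Lambda\le t_{i+1}-t_i\le N\Lambda,\qquad E(t_i)\le\varepsilon_i^2 .
$$
If $T<\infty$, stop at the first window that reaches $T$. Every $t<T$ lies in some window $[t_i,t_i+N\Lambda]$, and then $i+1\ge t/(N\Lambda)$. Therefore
$$
E(t)\le C_3\varepsilon_i^2\le C_3\big(4^{\,1-t/(N\Lambda)}\varepsilon^2+N^2\omega^2\big).
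$$
Let $\varepsilon^2\downarrow E(0)$, and decrease $c_0$ if necessary. This proves Theorem A. ∎

## 6. Proof of Theorem B

Constants in this section depend on the quantities listed in Theorem B. Write $\tilde r=I_\delta r$, $\tilde U=I_\delta U$, $w=u-U$ and $\sigma=\rho-r$.

A dissipative solution in the sense of [F, Definition 2.1] has bounded energy, $\rho\ge0$ and $u\in L^2_tH^1_0$. It satisfies (1.2) weakly, with an extra term $\operatorname{div}\mathcal R$ on the left of the momentum equation. Here $\mathcal R(t)$ is a positive semidefinite matrix-valued measure, bounded in time. With $\mathfrak D=a_0\operatorname{tr}\mathcal R(\overline\Omega)$, the energy inequality reads
$$
\begin{aligned}
\frac d{dt}\Big[\int\big(\tfrac12\rho|u|^2+P(\rho)\big)+\mathfrak D\Big]&+\int\mathbb S(\nabla u):\nabla u\le\int\rho g\cdot u-\mathbf 1_{(0,T)}\Lambda_u\int(1+\rho)(u-\tilde U)\cdot u\\
&-\mathbf 1_{(0,T)}\Lambda_\rho\Big[\int\big(P(\rho)-P(\tilde r)+\tfrac12(\tilde r-\rho)|u|^2\big)+\mathfrak D\Big].
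\end{aligned}
$$
It starts from the energy of the initial data. We put $\mathcal E=E+\mathfrak D$.

**Step 1: a product estimate.** The term $\Lambda_\rho^{-1}$ in (1.3) comes from an estimate that is sublinear in $E$. We replace it by one that is exactly quadratic in the error.

Put $\Sigma=\{\rho>2\max r\}$ and $\gamma_0=1+3/q\le\min\{\gamma,2\}$. On $\Sigma$ we have $\rho^{\gamma_0}\le CP(\rho|r)$, and off $\Sigma$ we have $\sigma^2\le CP(\rho|r)$. On $\Sigma$, write
$$
|\sigma w|\le\rho|w|=(\rho^{\gamma_0})^{1/2}\,(\rho|w|^2)^{1-\gamma_0/2}\,|w|^{\gamma_0-1}.
$$
The Hölder exponents satisfy
$$
\frac12+\Big(1-\frac{\gamma_0}2\Big)+\frac{\gamma_0-1}6=1-\frac1q=\frac1{q'} .
$$
Off $\Sigma$, use $\sigma\in L^2$, $w\in L^6$ and $q'<3/2$. The Hölder and Sobolev inequalities give
$$
\|\sigma w\|_{q'}\le CE^{1/2}\|\nabla w\|_2+CE^{1-\frac3{2q}}\|\nabla w\|_2^{3/q}. \tag{6.1}
$$

**Step 2: relative energy.** By (6.1) and $\gamma_0\ge q'$, we have $\rho,\rho u\in L^2_tL^{q'}$. Also $r,U\in W^{1,q}_{t,x}\subset L^\infty$ and $U\in L^q_tC^1(\overline\Omega)$. Hence $\frac12|U|^2-P'(r)$ is admissible in the continuity equation. The field $U$ is admissible in the momentum equation, by a boundary cutoff and dominated convergence.

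Convexity gives $0\le a_0p(\rho|r)\le P(\rho|r)$. The computation leading to (2.8), now with the nudging terms of (1.2), gives
$$
\mathcal E'+c\|\nabla w\|_2^2\le C\|\nabla U\|_\infty\mathcal E-\int\frac\sigma r\operatorname{div}\mathbb S(\nabla U)\cdot w+\mathbf 1_{(0,T)}\mathcal N ;
$$
compare [F, Section 3.2]. Here
$$
\begin{aligned}
\mathcal N={}&-\Lambda_\rho\Big[\int\big(P(\rho|r)-P(\tilde r|r)\big)+\mathfrak D\Big]+\Lambda_\rho\int(\rho-\tilde r)\big(\tfrac12|w|^2+U\cdot w\big)\\
&-\Lambda_u\int(1+\rho)(w+U-\tilde U)\cdot w .
\end{aligned}
$$
Apply (6.1) and Young's inequality. Since $2q/(2q-3)\le2$, we obtain
$$
\mathcal E'\le\alpha(t)\mathcal E+\mathbf 1_{(0,T)}\mathcal N,\qquad\alpha=C\big(1+\|U\|_{W^{2,q}}^2\big),\qquad\int_0^{T^+}\alpha\le C . \tag{6.2}
$$

**Step 3: sampling error.** Let $v=r$ or $v=U$, and extend $v$ from $(0,T^+)\times\Omega$ to $W^{1,q}(\mathbb R^4)$. Since $q>4$, Morrey's inequality gives
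$$
|I_\delta v(y)-v(y)|\le C\delta^{1-4/q}\|\nabla_{t,x}v\|_{L^q(B(y,2\delta))}.
$$
Take the supremum, or integrate the $q$-th power and use Fubini's theorem. On $(0,T)\times\Omega$ this gives
$$
\|I_\delta v-v\|_{L^\infty}\le C\delta^{1-4/q},\qquad\|I_\delta v-v\|_{L^q}\le C\delta . \tag{6.3}
$$
In particular $d(t)=\|\tilde r-r\|_2+\|\tilde U-U\|_2$ satisfies $\|d\|_{L^q(0,T)}\le C\delta$.

**Step 4: nudging terms.** Since $\min r\le\tilde r\le\max r$, we have $P(\tilde r|r)\le C|\tilde r-r|^2$. The bounds in Step 1 also give
$$
\sigma^2\le C(1+\rho)P(\rho|r),\qquad\rho\le C+CP(\rho|r).
$$
By Young's inequality,
$$
\int(\rho-\tilde r)\big(\tfrac12|w|^2+U\cdot w\big)\le\frac14\int P(\rho|r)+C\int(1+\rho)|w|^2+Cd^2 .
$$
By Young's inequality and (6.3),
$$
-\int(1+\rho)(w+U-\tilde U)\cdot w\le-\frac12\int(1+\rho)|w|^2+Cd^2+C\delta^{2-8/q}E .
$$
If $\Gamma$ is large, the conditions $\theta\ge\Gamma$ and $\Gamma\theta\delta^{2-8/q}\le1$ therefore give
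$$
\mathcal N\le-\tfrac12\Lambda_\rho\mathcal E+C\Lambda_ud^2 .
$$

Apply Gronwall's lemma to (6.2). For a.e. $t\in(T,T^+)$,
$$
\mathcal E(t)\le Ce^{-\Lambda_\rho T/2}E(0)+C\Lambda_u\int_0^Te^{-\Lambda_\rho(T-t')/2}d(t')^2\,dt' .
$$
By Hölder's inequality, the integral is at most $C\Lambda_\rho^{-1+2/q}\delta^2$. This proves (1.7). ∎

## References

[AAR] A. Apte, D. Auroux, M. Ramaswamy, *Observers for compressible Navier–Stokes equation*, arXiv:1503.05259.

[AOT] A. Azouani, E. Olson, E. S. Titi, *Continuous data assimilation using general interpolant observables*, J. Nonlinear Sci. 24 (2014), 277–304.

[CG] A. Chaumet, J. Giesselmann, *Convergence analysis of a fully discrete observer for data assimilation of the barotropic Euler equations*, arXiv:2603.10962.

[EI] S. D. Eidel'man, S. D. Ivasishen, *Investigation of the Green matrix for a homogeneous parabolic boundary value problem*, Trans. Moscow Math. Soc. 23 (1970), 179–242.

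[F] E. Feireisl, *Data assimilation for the barotropic Navier–Stokes system*, arXiv:2603.20440.

[FGS] E. Feireisl, P. Gwiazda, A. Świerczewska-Gwiazda, *On a system of equations arising in meteorology: well-posedness and data assimilation*, arXiv:2602.02328.

[FJN] E. Feireisl, B. J. Jin, A. Novotný, *Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier–Stokes system*, J. Math. Fluid Mech. 14 (2012), 717–730.

[FN] E. Feireisl, W. Neves, *Continuous data assimilation applied to the Rayleigh–Bénard problem for compressible fluid flows*, arXiv:2510.20316.

[FNP] E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001), 358–392.

[FZZ] D. Fang, R. Zi, T. Zhang, *Decay estimates for isentropic compressible Navier–Stokes equations in bounded domain*, arXiv:1104.2516.

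[GGK] J. Giesselmann, M. Gugat, T. Kunkel, *Observer-based data assimilation for barotropic gas transport using distributed measurements*, arXiv:2303.04045.

[KPX] L. Kang, Y. Peng, C. Xiong, *Nonlinearly exponential stability for Lions–Feireisl's weak solutions to the barotropic compressible Navier–Stokes equations with large potential external forces*, arXiv:2506.23807.

[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.

[M] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134.

[PS] Y.-F. Peng, X. Shi, *Exponential decay for Lions–Feireisl's weak solutions to the barotropic compressible Navier–Stokes equations in 3D bounded domains*, arXiv:1805.06352.
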